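\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rc}{\mathring{\mathtt c}}
\newcommand{\ov}{\overline}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}

\title{CS-sets with no recursive stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the links of a CS-set cannot always be chosen to be CS-sets, even after a change of stratification. In every dimension $n\geq 5$ we construct a compact CS-set, with connected links and singular set of codimension four, which is homeomorphic neither to a topological pseudomanifold of Goresky and MacPherson nor to an MCS space of Perelman. The examples are detected by the Wall obstruction of the regular part of a link, which is invariant under refinement.
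\end{abstract}

\maketitle

A locally conical stratified space is covered by charts $\R^i\times\rc L$, where $\rc L$ is the open cone on a compact space $L$, the link. Siebenmann's definition of a CS-set \cite{SieCS} asks only that $L$ be filtered. Goresky and MacPherson \cite{GM} ask that $L$ be again a space of the kind being defined. Links are far from unique, so one bad link does not separate the two definitions. The question, which to our knowledge has been open since they were introduced, is the following.

\begin{center}
\em Can the links of a CS-set always be chosen to be CS-sets,\\
at least after changing the stratification?
\end{center}

\noindent Three classes of spaces are involved (cf. Paragraph \ref{ss:CS}).

\smallskip

$\bullet$ {\bf CS-sets.} The strata are manifolds and the links are compact filtered spaces. This is the setting for the topological invariance of intersection homology in \cite{King,Fri,Sar}.

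\smallskip

$\bullet$ {\bf Recursive CS-sets} \cite[Section 2.3]{Fri}. The links can be chosen to be recursive CS-sets of smaller dimension. The topological pseudomanifolds of \cite{GM} belong to this class.

\smallskip

$\bullet$ {\bf MCS spaces} \cite{Per}. No stratification is given, but each point has a neighborhood which is a cone on a compact MCS space of one dimension less. Finite dimensional Alexandrov spaces belong to this class.

\bigskip

The answer depends on the depth of the stratification.

\smallskip

$-$ \emph{Depth two.} The answer is negative. We construct a compact $5$-dimensional CS-set $X$ whose singular set is a circle, made of two points and two arcs. For any manifold $B$, every CS-stratification of $X\times B$ has a stratum none of whose links is a CS-set, and $X\times B$ is not an MCS space (cf. Theorem \ref{thm:A}). This gives examples in all dimensions $n\geq5$. The space $X$ is not even stratified homotopy equivalent to a compact recursive CS-set (cf. Theorem \ref{thm:B}).

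\smallskip

$-$ \emph{Depth one.} The answer is positive when no stratum has codimension four (cf. Proposition \ref{prop:one}). This follows quickly from known resolution and approximation theorems. We do not settle the remaining case of depth one, nor the question in dimensions at most four.

\medskip

The closest earlier results that we know are these.
\begin{itemize}
\item[-] A given link of a CS-set need not be a CS-set \cite[Example 2.3.6]{Fri}. Alattar and Tadman \cite{AT} give a compact space $L$ with no CS-stratification such that every $\R^i\times\rc L$ is an MCS space. In their example the bad link can be exchanged for a good one.
\item[-] Every MCS space is a CS-set \cite{AT}. Theorem \ref{thm:A} shows that the converse fails, even for spaces of pure dimension.
\item[-] Algebraic $K$-theory obstructs triangulations and mapping cylinder neighborhoods in stratified spaces \cite{AH,QEnds}, and homotopically stratified sets need not be locally conical \cite{QHSS}. It is also known from this theory that a space can become locally conical after multiplication by $\R$. Lemma \ref{lem:desusp} is an instance of this phenomenon, and we claim no novelty for it.
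\end{itemize}

\medskip

Here is the plan of the proof. Let $K$ be a $3$-dimensional lens space with group $\Z/23$. An $h$-cobordism on $K\times S^1$ produces an open $4$-manifold $\ov N\simeq K$ whose ends become conical after multiplication by $\R$. The two halves of $\ov N$ have non-zero finiteness obstructions, by the mechanism of Siebenmann \cite{SieFib}, but these obstructions cancel. We take the double $M$ of one half, so that they add up instead. Then $M$ is not homotopy equivalent to a finite complex. The space $X$ is the suspension of the end compactification of $M$.

It remains to exclude all other stratifications and charts. For this we adapt a distinction that Saralegi-Aranguren \cite{Sar} uses to prove the refinement invariance of intersection homology. He divides the strata of a refinement into \emph{source} strata, which have the dimension of the coarser stratum containing them, and \emph{virtual} strata, which do not. He then eliminates the virtual strata in finitely many steps, and carries the invariant through each step. Our argument passes in finitely many steps from a chart to a smaller source chart, so that it also applies to MCS spaces:
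\begin{equation}\label{eq:chain}
\rc L_0\ \supset\ \R\times\rc L_1\ \supset\ \cdots\ \supset\ \R^k\times\rc L_k .
\end{equation}
Our invariant is the homotopy type of the regular part of the link. In $X\times B$, the link of the final source chart has only finitely many points outside its regular part. If these points had cone neighborhoods, then $M$ would have the homotopy type of a finite complex. The use of intrinsic subsets to compare unrelated stratifications comes from \cite{Han,King}.

\medskip

All spaces are separable and metrizable. Manifolds are topological and have no boundary unless the context says otherwise. We put $\rc L=L\times[0,1)/L\times\{0\}$, with points $[x,s]$ and apex $\mathtt v$, and we write $\rc_\varepsilon L$ for the part where $s<\varepsilon$. The suspension of $L$ is $\Sigma L$. By convention $\rc\emptyset$ is a point and $\Sigma\emptyset=S^0$.

\tableofcontents

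\section{Finiteness obstructions (infinite cyclic covers)}

\begin{quote}
This section contains the $K$-theory that we need. Its outcome is the $4$-manifold of Proposition \ref{prop:N}.
\end{quote}

We fix $\pi=\Z/23$, $R=\Z[\pi]$ and $\Lambda=R[t,t^{-1}]=\Z[\pi\times\Z]$.

\subsection{The Wall obstruction (cf. \cite{Wall})}\label{ss:wall}
A chain complex over $R$ is \emph{perfect} if it is chain equivalent to a bounded complex $C$ of finitely generated projective modules. Its obstruction is $\sigma=\sum(-1)^i[C_i]\in\widetilde K_0(R)$. If a space $Y$ is endowed with a principal $\pi$-covering whose singular chain complex is perfect, we write $\sigma(Y)$ for the obstruction of that complex. A space mapping to $Y$ receives the induced covering.

\medskip

a. {\bf Additivity.} Consider a short exact sequence of bounded below complexes of projective modules. If two of them are perfect, so is the third, and $\sigma$ is additive.

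\medskip

b. {\bf Vanishing.} A space is \emph{homotopy finite} if it is homotopy equivalent to a finite complex. In that case $\sigma=0$ for every covering. Every compact ANR is homotopy finite, by West's theorem \cite{West}.

\medskip

c. {\bf The class group.} By Rim's theorem \cite{Rim}, extension of scalars identifies $\widetilde K_0(R)$ with the class group of $\mathbb Q(\zeta_{23})$. This group has order $3$, and the maximal real subfield has class number $1$ \cite{Was}. We fix an idempotent matrix $e$ over $R$ such that $P=\im e$ generates $\widetilde K_0(R)$.

Let $e^*$ be the conjugate transpose of $e$ for the involution which inverts the elements of $\pi$. If $P$ corresponds to the ideal $\mathfrak a$, then $\im e^*$ corresponds to $\ov{\mathfrak a}^{\,-1}$. The ideal $\mathfrak a\ov{\mathfrak a}$ comes from the real subfield, so it is principal. Therefore
\begin{equation}\label{eq:dual}
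[\im e^*]=[P].
\end{equation}

\subsection{Main properties of $h$-cobordisms}\label{ss:h}
Let $V$ be a closed connected manifold. An $h$-cobordism $(W;V,V')$ has a torsion $\tau(W,V)\in\Wh(\pi_1V)$. It also defines a \emph{natural equivalence} $V'\hookrightarrow W\to V$.

\medskip

a. {\bf Existence.} If $V$ is smooth and $\dim V\geq5$, every element of $\Wh(\pi_1V)$ is the torsion of a smooth $h$-cobordism on $V$ \cite[Theorem 11.1]{Mil}. If $\dim V=4$ and $\pi_1V$ is a good group, for instance an abelian group, every element is the torsion of a topological $h$-cobordism on $V$ (\cite{FQ}; see \cite[Section 3]{KPR}).

\medskip

b. {\bf Uniqueness.} If $\dim V\geq5$, two topological $h$-cobordisms on $V$ with the same torsion are homeomorphic relative to $V$. This is the usual consequence of the $s$-cobordism theorem \cite[Essay III]{KS}.

\medskip

c. {\bf Products.} If $F$ is a closed connected smooth manifold, then $\tau(W\times F,V\times F)$ is the image of $\chi(F)\,\tau(W,V)$ \cite{KwS}.

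\medskip

d. {\bf Duality.} Suppose that $W$ is smooth and orientable and that $\dim V$ is even. Put $\tau=\tau(W,V)$. Then $\tau(W,V')=\ov\tau$, where the bar denotes conjugate transposition \cite[Section 10]{Mil}. So the natural equivalence has torsion $\ov\tau-\tau$.

\subsection{Halves}
Let $Y$ be a closed connected manifold with $\pi_1Y=\pi\times\Z$. Let $\ov Y$ be its infinite cyclic cover with fundamental group $\pi$, endowed with its universal covering. Choose a continuous map $p\colon\ov Y\to\R$ with $p(ty)=p(y)+1$. It is proper.

A \emph{half} of $\ov Y$ is a closed subset $H$ such that
\begin{itemize}
\item[-] $\{p\geq r\}\subset H\subset\{p\geq-r\}$ for some $r>0$, and
\item[-] the frontier $F$ of $H$ has an open neighborhood $F\times\R$ which meets $H$ in $F\times[0,\infty)$.
\end{itemize}

\begin{lemma}\label{lem:half}
If $\sigma(H)$ is defined for one half $H$, then it is defined for all of them and does not depend on $H$. We denote it by $\sigma_+(Y)$.
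\end{lemma}

\begin{proof}
Given two halves, a distant translate of the first lies in the interior of both. So it suffices to compare $H$ with a half $H'\subset\operatorname{int}H$. The set $D=H\setminus\operatorname{int}H'$ and the frontier $F'$ of $H'$ are compact. The collars show that they are retracts of open subsets of $\ov Y$, hence ANRs. By excision, the chain complex of $(H,H')$ is equivalent to that of $(D,F')$. We conclude by \ref{ss:wall}.a and \ref{ss:wall}.b.
\end{proof}

An idempotent matrix $u$ over $R$ defines the Bass--Heller--Swan element \cite{BHS}
$$
j(u)=[tu+1-u]\in\Wh(\pi\times\Z).
$$
The inverse of this matrix is $t^{-1}u+1-u$, so
\begin{equation}\label{eq:j}
\ov{j(u)}=-j(u^*),\qquad j(u\oplus u')=j(u)+j(u').
\end{equation}
The next Lemma is a special case of the relation between torsion and end obstructions in \cite{SieFib,Ran}. We include a direct proof.

\begin{lemma}\label{lem:torsion}
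Let $F$ and $Y$ be closed connected smooth manifolds, with $\pi_1F=\pi$. Let $g\colon Y\to F\times S^1$ be a homotopy equivalence with torsion $\pm j(u)$, and identify the fundamental groups by $g$. Then $\sigma_+(Y)$ is defined, and it equals $[\im u]$ up to sign.
\end{lemma}

\begin{proof}
$\bullet$ \emph{Step 1. Lattices.} Let $E$ be a bounded complex of finitely generated based free $\Lambda$-modules. A \emph{lattice} is a subcomplex of the form $\bigoplus_b t^{n_b}R[t]\,b$, where $b$ runs over the basis. Lattices exist with any prescribed exponents in one given degree: choose the other exponents successively, large in the higher degrees and very negative in the lower ones.

Two lattices $E'$ and $E''$ both contain $t^nE'$ for large $n$, and the quotients are finitely generated and free over $R$. So, if one lattice is perfect over $R$, then all are, and they have the same obstruction $\sigma_+(E)$. Its existence and its value are not affected by the following operations:
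\begin{itemize}
\item[-] adding a summand $\Lambda\xrightarrow{1}\Lambda$;
\item[-] reordering the basis, or multiplying a basis element by $\pm\gamma t^n$ with $\gamma\in\pi$;
\item[-] replacing $b$ by $b+\lambda b'$, where $\lambda\in\Lambda$ and $b'\neq b$ is a basis element of the same degree.
\end{itemize}
For the last operation, take $n_b-n_{b'}$ large. The same subcomplex is then a lattice for both bases.

\smallskip

$\bullet$ \emph{Step 2. Contractible complexes.} Two contractible based complexes with the same Whitehead torsion are related by these operations and their inverses \cite[Sections 14--15]{Coh}. The two-term complex with differential $tu+1-u$ has torsion $j(u)$ or $-j(u)$, according to the degrees in which it is placed. It has the lattice
$$
R[t]^r\xrightarrow{\ tu+1-u\ }R[t]^r ,
$$
whose differential is injective with projective cokernel $\im u$. Hence $\sigma_+(E)=\pm[\im u]$ for every contractible $E$ with torsion $\pm j(u)$.

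\smallskip

$\bullet$ \emph{Step 3. The mapping cone.} Choose $p\colon \ov Y\to\R$ smooth, with $0$ as a regular value. Triangulate $Y$ so that the image of $p^{-1}(0)$ is a subcomplex, and make $g$ cellular. The cellular complex $C^+$ of the half $\{p\geq0\}$ is a lattice in the cellular $\Lambda$-complex of $Y$. For large $n$, the map $g$ sends it into the lattice $D^+$ defined by $F\times[-n,\infty)$, and $\sigma(D^+)=0$. The mapping cone of $C^+\to D^+$ is a lattice in the mapping cone of $g$. Step 2 and additivity give the result.
\end{proof}

From now on $K$ is the $3$-dimensional lens space $L(23,1)$.

\begin{proposition}\label{prop:N}
There exist a closed $4$-manifold $N$ and a homotopy equivalence $f\colon N\to K\times S^1$ such that
\begin{enumerate}[\rm(a)]
\item $f\times\id\colon N\times S^1\to K\times S^1\times S^1$ is homotopic to a homeomorphism;
\item $\sigma_+(N\times S^2)=\pm[P]$.
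\end{enumerate}
\end{proposition}

\begin{proof}
By \ref{ss:h}.a there is an $h$-cobordism $(W;K\times S^1,N)$ with torsion $j(e)$. Let $f$ be its natural equivalence.

(a) The $6$-dimensional $h$-cobordism $W\times S^1$ has zero torsion (cf. \ref{ss:h}.c). So it is a product (cf. \ref{ss:h}.b).

(b) The $h$-cobordism $W\times S^2$ has torsion $\tau=2j(e)$. By \ref{ss:h}.a and \ref{ss:h}.b it is homeomorphic, relative to $K\times S^1\times S^2$, to a smooth $h$-cobordism with this torsion. This gives $N\times S^2$ a smooth structure. By \ref{ss:h}.d and \eqref{eq:j}, the natural equivalence $f\times\id_{S^2}$ has torsion
$$
\ov\tau-\tau=-j(e\oplus e\oplus e^*\oplus e^*).
$$
Lemma \ref{lem:torsion}, with $F=K\times S^2$, and \eqref{eq:dual} give $\sigma_+(N\times S^2)=\pm4[P]=\pm[P]$.
\end{proof}

\section{Conical charts and refinements}

\begin{quote}
Different conical charts of one space are compared here, with no stratification fixed. We isolate the part of a link which is independent of the chart, and we construct the sequence \eqref{eq:chain}.
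\end{quote}

\subsection{Conical charts}
A \emph{conical chart} of a space $Y$ is an open embedding $\varphi\colon\R^i\times\rc L\to Y$ with $L$ compact, possibly empty. Its \emph{center} is $\varphi(0,\mathtt v)$, its \emph{axis} is $\varphi(\R^i\times\{\mathtt v\})$ and its \emph{link} is $L$. The sets
$$
U_\varepsilon=\varphi\big((-\varepsilon,\varepsilon)^i\times\rc_\varepsilon L\big),\qquad 0<\varepsilon\leq 1,
$$
form a neighborhood basis of the center. Each is the image of a chart with the same center and link.

\begin{definition}
Every space is \emph{$0$-conical}. A space is \emph{$(r+1)$-conical} if each of its points is the center of a chart $\rc L$ whose link $L$ is $r$-conical.
\end{definition}

This is a local property, and an $(r+1)$-conical space is $r$-conical.

\begin{lemma}\label{lem:prod}
If $Y$ is $r$-conical, so is $\R\times Y$. If in addition $Y$ is compact, so is $\Sigma Y$.
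\end{lemma}

\begin{proof}
We argue by induction on $r$, the case $r=0$ being empty. The join formula $\R\times\rc L\cong\rc(\Sigma L)$ and the second assertion for $r-1$ give the first assertion for $r$. The second follows, since $\Sigma Y$ consists of the open subset $\R\times Y$ and of two points with link $Y$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $L$ be compact and $1$-conical. If $A\subset L$ is finite and $L\setminus A$ is an ANR, then $L\setminus A$ is homotopy finite.
\end{lemma}

\begin{proof}
Choose disjoint charts $\rc F_a\subset L$ centered at the points $a\in A$. Pushing outwards along the rays gives a deformation retraction of $L\setminus A$ onto the compact set $L\setminus\bigcup_a\rc_{1/2}F_a$. As a retract of an ANR, this set is an ANR. Now apply \ref{ss:wall}.b.
\end{proof}

\subsection{Intrinsic subsets}
A subset $T\subset Y$ is \emph{intrinsic} if $h(U\cap T)=U'\cap T$ for every homeomorphism $h\colon U\to U'$ between open subsets of $Y$. Its \emph{trace} on the link of a chart $\varphi$ is
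$$
L_T=\{x\in L\mid\varphi(0,[x,1/2])\in T\}.
$$
The homeomorphisms of $\R^i$ and those of $(0,1)$ act transitively. So $T$ either contains the axis or misses it, and outside the axis we have
\begin{equation}\label{eq:trace}
\varphi^{-1}(T)\cap\big(\R^i\times L\times(0,1)\big)=\R^i\times L_T\times(0,1).
\end{equation}

\begin{proposition}\label{prop:inv}
Let $T\subset Y$ be intrinsic. Consider two charts with links $L,L'$ and centers $y,y'\notin T$. If a homeomorphism between open subsets of $Y$ sends $y$ to $y'$, then $L_T$ and $L'_T$ are homotopy equivalent.
\end{proposition}

The two axes are allowed to have different dimensions.

\begin{proof}
After shrinking the first chart and transporting it, we may suppose $y=y'$. By \eqref{eq:trace}, each $U_\varepsilon\cap T$ is homotopy equivalent to $L_T$, and the inclusions between these sets are homotopy equivalences. The same holds for the second chart. Choose nested neighborhoods, which give inclusions
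$$
U'_{\varepsilon_3}\cap T\longrightarrow U_{\varepsilon_2}\cap T\longrightarrow U'_{\varepsilon_1}\cap T\longrightarrow U_1\cap T .
$$
Both composites of two consecutive arrows are homotopy equivalences. So the middle arrow has a left and a right homotopy inverse.
\end{proof}

\subsection{Source and virtual charts}
Let $Z\subset Y$ be a non-empty intrinsic subset which is a $k$-manifold. The following terms are adapted from \cite{Sar}.

\begin{definition}
A chart with center in $Z$ is a \emph{source chart} for $Z$ if $L_Z=\emptyset$. Otherwise it is a \emph{virtual chart}.
\end{definition}

The axis of a source chart is open in $Z$, so it has dimension $k$. For a virtual chart $\R^i\times\rc L$, formula \eqref{eq:trace} embeds $\R^{i+1}$ in $Z$, so $i<k$.

\begin{proposition}\label{prop:elim}
If $Y$ is $(k+2)$-conical, then $Z$ has a source chart whose link is $1$-conical.
\end{proposition}

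\begin{proof}
We construct charts $\R^i\times\rc L_i$, centered in $Z$, with $L_i$ a $(k+1-i)$-conical space. The hypothesis gives one for $i=0$.

Suppose that the $i$-th chart is virtual. Then $i<k$ and there is a point $x\in(L_i)_Z$. It is the center of a chart $\rc L_{i+1}\subset L_i$ whose link is $(k-i)$-conical. The open subset
$$
\R^i\times\rc L_{i+1}\times(0,1)\cong\R^{i+1}\times\rc L_{i+1}
$$
is the next chart. Its center $(0,[x,1/2])$ lies in $Z$.

The process stops at a source chart. There $i=k$, so the link is $1$-conical.
\end{proof}

\section{CS-sets}

\begin{quote}
After recalling the three classes of spaces, we construct the CS-set $X$ and find intrinsic subsets in its products with manifolds.
\end{quote}

\subsection{CS-sets, recursive CS-sets and MCS spaces}\label{ss:CS}
A \emph{filtered space} is a space $Y$ with closed subsets $\emptyset=Y_{-1}\subset Y_0\subset\dots\subset Y_n=Y$. Its \emph{strata} are the components of the differences $Y_i\setminus Y_{i-1}$. They are \emph{singular} if $i<n$ and \emph{regular} if $i=n$.

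The filtered space is a \emph{CS-set} of dimension $n$ if each $Y_i\setminus Y_{i-1}$ is an $i$-manifold and, for $i<n$, each of its points is the center of a \emph{stratified chart}. This is a conical chart $\varphi\colon\R^i\times\rc L\to Y$, with $L$ non-empty and filtered, whose image misses $Y_{i-1}$ and which satisfies $\varphi^{-1}(Y_{i+1+m})=\R^i\times\rc L_m$ for $-1\leq m\leq n-i-1$. In a CS-set the closure of a stratum is a union of strata, and the regular strata are dense. The \emph{depth} is the largest $d$ for which there is a chain of $d+1$ distinct strata, each lying in the closure of the next.

The other two classes are defined by induction on the dimension. A CS-set is \emph{recursive} if each singular point has a stratified chart whose link is a recursive CS-set. An \emph{MCS space} of dimension $n$ is a space in which each point is the center of a chart $\rc L$, with $L$ a compact MCS space of dimension $n-1$. In dimension $-1$ there is only the empty space.

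\begin{lemma}\label{lem:CS}
\begin{enumerate}[\rm(a)]
\item A CS-set is $1$-conical. Recursive CS-sets and MCS spaces are $r$-conical for every $r$.
\item Let $Z$ be a non-empty intrinsic subset of a CS-set, and suppose that $Z$ is a manifold. Then $Z$ is a union of strata. If $S$ has maximal dimension among them, every stratified chart centered in $S$ is a source chart for $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each point of a CS-set is the center of a chart $\R^i\times\rc L\cong\rc(\Sigma^iL)$, where $L$ is empty at a regular point. This gives the first assertion. The recursive case follows by induction on $r$ and Lemma \ref{lem:prod}. The MCS case is immediate.

(b) The set $Z$ contains or misses each axis. So it meets each stratum in an open and closed subset, and it is a union of strata. In a stratified chart centered in $S$, the points outside the axis lie in strata of larger dimension. They are therefore not in $Z$.
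\end{proof}

\subsection{The example}
Consider $f\colon N\to K\times S^1$ given by Proposition \ref{prop:N}. Lift it to a map $\ov N\to K\times\R$, and let $p\colon\ov N\to\R$ be the second component. We form $\widehat N=\ov N\cup\{\infty\}$, where the sets $\{p>r\}\cup\{\infty\}$ are a neighborhood basis of $\infty$. The same construction applied to $K\times\R$ gives the open cone $\rc K$.

\begin{lemma}\label{lem:desusp}
There is a homeomorphism $\widehat N\times\R\to\rc K\times\R$ which sends $(\infty,s)$ to $(\mathtt v,s)$ for all $s$.
\end{lemma}

\begin{proof}
The homeomorphism of Proposition \ref{prop:N} (a) lifts to a $\Z^2$-equivariant homeomorphism
$$
h=(\kappa,\alpha,\beta)\colon\ov N\times\R\longrightarrow K\times\R\times\R .
$$
The functions $\alpha(x,s)-p(x)$ and $\beta(x,s)-s$ descend to the compact space $N\times S^1$. So their absolute values are bounded by a constant $C$.

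Put $\lambda(r)=\max(1,r)$ and define
$$
\Phi(x,s)=\big(z,a,b/\lambda(a)\big),\qquad\text{where }(z,a,b)=h\big(x,\lambda(p(x))\,s\big).
$$
This map is a composite of three homeomorphisms. Write $s'=b/\lambda(a)$. We have $|a-p(x)|\leq C$, so $a\to+\infty$ if and only if $p(x)\to+\infty$. When $p(x)>C+1$ we also have $|as'-p(x)s|\leq C$. These two inequalities give
$$
|s'-s|\leq\frac{C(1+|s|)}{a}\qquad\text{and}\qquad|s'-s|\leq\frac{C(1+|s'|)}{p(x)} .
$$
By the first estimate, $\Phi$ extends continuously by $(\infty,s)\mapsto(\mathtt v,s)$. By the second, the inverse of this extension is continuous.
\end{proof}

The $4$-manifold $\ov N$ is connected and non-compact, so it has a smooth structure \cite[Section 8.2]{FQ}. Choose a smooth function $q$ with $|q-p|<1$ which has $0$ as a regular value. The manifold $\{q\geq0\}$ has compact boundary, hence finitely many components. Exactly one of them is non-compact, because a connected infinite cyclic cover of a closed manifold has two ends. This component is a half $H$ of $\ov N$, and $\partial H\neq\emptyset$. We define
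$$
M=H\cup_{\partial H}H,\qquad
\widehat M=(H\cup\{\infty\})\cup_{\partial H}(H\cup\{\infty\})=M\cup\{\infty_1,\infty_2\},\qquad
X=\Sigma\widehat M .
$$
We filter $X$ by taking for $X_0$ the two poles, and for $X_1=\dots=X_4$ the circle $\Sigma\{\infty_1,\infty_2\}$.

\begin{proposition}\label{prop:X}
\begin{enumerate}[\rm(a)]
\item $X$ is a compact connected CS-set of dimension $5$ and depth $2$. The poles have link $\widehat M$ and the two arcs have link $K$.
\item $M$ is not homotopy finite.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The space $\widehat M$ is compact and connected. The strata of $X$ are two points, two open arcs and the manifold $M\times\R$. Each pole has the stratified chart $\rc\widehat M$, where $\widehat M$ is filtered by $\{\infty_1,\infty_2\}\subset\widehat M$. Along an arc, $X$ coincides with a neighborhood of $\{\infty\}\times\R$ in $\widehat N\times\R$. There Lemma \ref{lem:desusp} gives stratified charts $\R\times\rc K$, after shrinking.

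(b) Endow $M\times S^2$ with the $\pi$-covering induced by the folding map $M\to H\subset\ov N$. The subset $H\times S^2$ is a half of $\ov N\times S^2$, and $\partial H\times S^2$ is a closed manifold. The Mayer--Vietoris sequence of chain complexes and Proposition \ref{prop:N} (b) give
$$
\sigma(M\times S^2)=2\sigma(H\times S^2)-\sigma(\partial H\times S^2)=\pm2[P]\neq0 .
$$
So $M\times S^2$ is not homotopy finite (cf. \ref{ss:wall}.b), and neither is $M$.
\end{proof}

\subsection{Local calculations}
Let $B$ be a non-empty $k$-manifold, $k\geq0$. We divide $X\times B$ into three manifolds,
$$
Z=X_0\times B,\qquad E=(X_1\setminus X_0)\times B,\qquad\Omega=(X\setminus X_1)\times B,
$$
of dimensions $k$, $k+1$ and $k+5$.

\begin{lemma}\label{lem:intr}
The subsets $Z$, $E$ and $\Omega$ are intrinsic.
\end{lemma}

\begin{proof}
A point of $E$ is the center of a chart $\R^{k+1}\times\rc K$. Its local homology in degree $k+3$ is $H_1(K)=\Z/23$, so it has no Euclidean neighborhood. The same is true at the points of $Z$, since they lie in the closure of $E$. Hence $\Omega$ is the set of manifold points, which is intrinsic.

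In the product charts, the trace of $\Omega$ is $M$ at a point of $Z$ and $K$ at a point of $E$. These two spaces are not homotopy equivalent (cf. Proposition \ref{prop:X} (b)). By Proposition \ref{prop:inv}, no homeomorphism between open subsets sends a point of $Z$ to a point of $E$, or conversely.
\end{proof}

In particular, every CS-stratification of $X\times B$ is a refinement of the product stratification (cf. Lemma \ref{lem:CS} (b)).

\begin{proposition}\label{prop:source}
The link of a source chart for $Z$ is never $1$-conical.
\end{proposition}

\begin{proof}
Let $\R^k\times\rc L$ be a source chart. Then $L=L_E\sqcup L_\Omega$, and $L_\Omega$ is open.

By \eqref{eq:trace}, the product $\R^k\times L_E\times(0,1)$ is open in the $(k+1)$-manifold $E$. So $L_E$ is locally path connected. It contains no arc, since a $(k+2)$-cube does not embed in $E$. Hence $L_E$ is discrete. Being compact, it is finite.

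Again by \eqref{eq:trace}, the space $L_\Omega$ is a retract of an open subset of $\Omega$, hence an ANR. If $L$ were $1$-conical, Lemma \ref{lem:finite} would make $L_\Omega$ homotopy finite. But Proposition \ref{prop:inv}, applied to this chart and to the product chart with the same center, gives $L_\Omega\simeq M$. This contradicts Proposition \ref{prop:X} (b).
\end{proof}

\section{Recursiveness for CS-sets}

\begin{quote}
The question of the introduction is answered by Theorem \ref{thm:A}, and its homotopical version by Theorem \ref{thm:B}. The last paragraph treats depth one.
\end{quote}

\subsection{Main results}

\begin{theorem}[\bf Up to homeomorphism]\label{thm:A}
Let $X$ be the CS-set of Proposition \ref{prop:X} and let $B$ be a non-empty $k$-manifold, $k\geq0$.
\begin{enumerate}[\rm(a)]
\item Every CS-stratification of the space $X\times B$ has a singular stratum none of whose links is homeomorphic to a CS-set.
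\item The space $X\times B$ is not $(k+2)$-conical. In particular, it is homeomorphic neither to a recursive CS-set nor to an MCS space.
\end{enumerate}
\end{theorem}

\begin{proof}
The subset $Z$ is an intrinsic $k$-manifold containing no manifold point of $X\times B$ (cf. Lemma \ref{lem:intr}).

(a) Take a stratum of maximal dimension in $Z$. It is singular, and its stratified charts are source charts (cf. Lemma \ref{lem:CS} (b)). Their links are not $1$-conical (cf. Proposition \ref{prop:source}), whereas every CS-set is (cf. Lemma \ref{lem:CS} (a)).

(b) If $X\times B$ were $(k+2)$-conical, Proposition \ref{prop:elim} would give a source chart with $1$-conical link. This contradicts Proposition \ref{prop:source}. The last assertion comes from Lemma \ref{lem:CS} (a).
\end{proof}

\begin{corollary}\label{cor:dim}
For every $n\geq5$ there is a compact connected $n$-dimensional CS-set of depth two, with connected links and singular set of codimension four, which is homeomorphic neither to a topological pseudomanifold in the sense of \cite{GM} nor to an MCS space.
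\end{corollary}

\begin{proof}
Take $X\times(S^1)^{n-5}$ with the product stratification.
\end{proof}

\begin{remark}
Four-dimensional topology is needed only for $n=5,6$. For $n\geq7$, replace $K$ by $K\times S^2$, and $N$ by the other end of the smooth $h$-cobordism on $K\times S^2\times S^1$ with torsion $2j(e)$. The proofs then apply without the auxiliary factor $S^2$.
\end{remark}

Two CS-sets $Y$ and $Y'$ are \emph{stratified homotopy equivalent} if there are maps $g\colon Y\to Y'$ and $g'\colon Y'\to Y$ with the following properties. They send strata into strata and induce inverse bijections between the sets of strata. Moreover, $g'g$ and $gg'$ are homotopic to the identities by homotopies which keep each point in its stratum.

\begin{theorem}[\bf Up to stratified homotopy]\label{thm:B}
The CS-set $X$ is not stratified homotopy equivalent to a compact recursive CS-set.
\end{theorem}

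\begin{proof}
Suppose that $g\colon X\to X'$ and $g'\colon X'\to X$ form such an equivalence. We write $S'$ for the stratum corresponding to $S$. By continuity, this bijection and its inverse preserve the closure relation. So the stratum corresponding to a pole $w$ is closed. It is a compact contractible manifold without boundary, that is, a point $w'$. Choose a stratified chart $\rc L'$ centered at $w'$, with $L'$ a CS-set, and use the chart $\rc\widehat M$ at $w$.

Let $S$ be one of the two arcs or the regular stratum of $X$. Since the charts are stratified, $S$ and $S'$ have traces satisfying \eqref{eq:trace}. The homotopies fix $w$ and $w'$. We can therefore choose $\varepsilon_1$, $\varepsilon_2$, $\varepsilon_3$ successively so that the maps
$$
U'_{\varepsilon_3}\cap S'\xrightarrow{\ g'\ }U_{\varepsilon_2}\cap S\xrightarrow{\ g\ }U'_{\varepsilon_1}\cap S'\xrightarrow{\ g'\ }U_1\cap S
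$$
are defined, and so that both composites of two consecutive arrows are homotopic to the inclusions. As in Proposition \ref{prop:inv}, we get $L'_{S'}\simeq\widehat M_S$. In particular $L'_{S'}$ is connected, so it is a single stratum of $L'$.

If $S$ is an arc, the closure of $S'$ meets the chart only in $S'\cup\{w'\}$. So $L'_{S'}$ is closed in $L'$. It is a compact contractible manifold, hence a point. The complement in $L'$ of the two points obtained in this way is the remaining trace, a manifold homotopy equivalent to $M$. Lemma \ref{lem:finite} now contradicts Proposition \ref{prop:X} (b).
\end{proof}

\subsection{Depth one}
The following observation shows that the depth of our examples is minimal, apart from one codimension. It combines three known results.

\begin{enumerate}[(i)]
\item A factor of a manifold is an ENR homology manifold, and an ENR homology manifold of dimension at most $2$ is a manifold \cite[Section V.16]{Bre}.
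\item A connected ENR homology manifold has an index in $1+8\Z$, which is multiplicative under products and equals $1$ for manifolds. In dimensions at least $4$, index $1$ implies the existence of a proper cell-like surjection from a manifold of the same dimension \cite{QRes}.
\item A proper cell-like surjection between $n$-manifolds, $n\geq5$, can be approximated by a homeomorphism within any positive continuous error function \cite{SieCE}.
\end{enumerate}

\begin{proposition}\label{prop:one}
A CS-set of depth at most one with no stratum of codimension four is recursive.
\end{proposition}

\begin{proof}
Let $\R^i\times\rc L$ be a stratified chart. The regular strata are dense and the depth is at most one, so all the points outside the axis are regular. Hence $\R^i\times L\times(0,1)$ is a manifold. By (i), $L$ is an ENR homology manifold, and its dimension $\ell$ is not $3$. If $\ell\leq2$, then $L$ is a manifold and there is nothing more to prove.

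Suppose $\ell\geq4$. By (ii) each component of $L$ has index $1$, so there is a cell-like surjection $\rho\colon F\to L$ from a closed $\ell$-manifold. By (iii), the map
$$
\id\times\rho\times\id\colon\R^i\times F\times(0,1)\longrightarrow\R^i\times L\times(0,1)
$$
can be approximated by a homeomorphism $(y,x,s)\mapsto(y',x',s')$ with $|y'-y|<s/2$ and $|s'-s|<s/2$. This homeomorphism and its inverse extend by the identity on the axis. We obtain a stratified chart whose link is the manifold $F$.
\end{proof}

\end{document}
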